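\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Aff}{{\rm Aff}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Sym}{{\rm Sym}}

\title{Admissible semi-linear representations and finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract} A short proof is given of Rovinsky's description of the
admissible semi-linear representations of the automorphism group of a
universal domain. It rests on affine substitutions with rational
coefficients, and it works over every base field of characteristic zero.
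\end{abstract}
\maketitle

Fix a field $k$ of characteristic zero and an algebraically closed field
$F\supset k$ whose transcendence degree over $k$ is countably infinite.
For $k\subseteq L\subseteq F$ write $G_{F/L}$ for the group of automorphisms
of $F$ over $L$, and put $G=G_{F/k}$. A subgroup of $G$ is open if it
contains $G_{F/L}$ for some $L$ finitely generated over $k$.

As in \cite{adm}, $\C$ is the category of $F$-vector spaces with a
semi-linear $G$-action in which every vector has an open stabilizer. An
object $V$ is {\sl admissible} if $V^U$ is finite-dimensional over $F^U$
for all open subgroups $U$. The admissible objects form a full
subcategory $\A$.

Put $\Omega=\Omega^1_{F/k}$ and $\m=\ker(F\otimes_{\Q}F\to F)$, with $F$
acting on $\m$ through the left factor. Choose a transcendence basis
$x_1,x_2,\dots$ of $F/k$ and put $K_n=k(x_1,\dots,x_n)$. We write
$S^{\lambda}$ for the Schur functor of a Young diagram $\lambda$.

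\begin{theorem}\label{main} For every field $k$ of characteristic zero
the following hold.
\begin{enumerate}
\item $\A$ is closed under subquotients and extensions in $\C$, and hence
is abelian. For every field $k\subseteq L\subseteq F$ the functor
$H^0(G_{F/L},-)$ is exact on $\A$. For $V\in\A$ one has
$\Ext^1_{\C}(F,V)=0$.
\item Every (finitely generated) object of $\A$ is a quotient of a (finite)
direct sum of copies of $F$ and of objects $\bigotimes^q_F(\m/\m^s)$ with
$q,s\ge1$.
\item The irreducible objects of $\A$ are the direct summands
$S^{\lambda}\Omega$ of $\bigotimes^{\bullet}_F\Omega$. Finitely generated
objects of $\A$ have finite length.
\item For $V\in\A$ and $n\ge1$, every irreducible subquotient of the
$K_n$-semi-linear representation $V^{G_{F/K_n}}$ of ${\rm PGL}_{n+1}k$ is a
direct summand of $\bigotimes^q_{K_n}\Omega^1_{K_n/k}$ for some $q\ge0$.
If $V^G=0$ then $q\ge1$.
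\end{enumerate}
\end{theorem}

Rovinsky proved (2) and (3) for $k=\overline{\Q}$
\cite[Theorem 4.10, Corollary 4.11]{adm}. He proved (1) and (4) for $k$
containing all $\ell$-primary roots of unity for some prime $\ell$
\cite[Theorems 2.4 and 3.6, Proposition 3.4]{adm}. The description of the
irreducible objects over an arbitrary algebraically closed $k$ of
characteristic zero was proposed in \cite{pgl}. To our knowledge it had been
established only for $\overline{\Q}$; see also the survey \cite{surv}.

When $k$ is algebraic over $\Q$, the objects in (2) are themselves
admissible of finite length. In that case we also recover the other
assertions listed in the introduction of \cite{adm}:
\begin{itemize}
\item the exactness of $\Hom_{\C}(\bigotimes^q_F\m,-)$ on $\A$
(Proposition \ref{hq});
\item the weight filtration, and the splitting of $\A$ into
finite-dimensional $k$-vector spaces and the category $\A^{\circ}$ of
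objects with $V^G=0$ (Corollary \ref{weights});
\item the absence of projective objects in $\A^{\circ}$
(Corollary \ref{noproj});
\item the results on $\Ext$-groups (Corollary \ref{ext}).
\end{itemize}

\subsection{Some motivation} The proof in \cite{adm} passes through the
projective groups. It starts from the main construction of \cite{pgl},
which turns $V^{G_{F/K_n}}$ into a coherent sheaf on ${\mathbb P}^n_k$ by
means of a local study of the maps $t\mapsto t^p$ and a complex-analytic
argument. The ${\rm PGL}_{n+1}k$-action on this sheaf is shown to be
algebraic, for $k=\overline{\Q}$, by the theorems of Borel--Tits \cite{bt},
Lifschitz--Rapinchuk \cite{lr} and Bott \cite{bott}. A calculation with
generic polarizations then produces the morphisms in (2).

None of this is needed below. Consider the vector
$(1\otimes x_1-x_1\otimes1)^s$ of $\m$. It is fixed by the rational
translations of $x_1$, and its conjugates $(1\otimes y-y\otimes1)^s$ depend
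polynomially on $y$ in the $\Q$-vector space $F$. We show that every
admissible representation is spanned by vectors with these two properties.
Both come from one fact: a shear or a translation is conjugate to all its
positive powers. The value of the polynomial at $0$ then gives (1), and its
polarization gives (2).

\subsection{Notation}\label{notation} For $V\in\C$ put $V_L=V^{G_{F/L}}$ and
$V_n=V_{K_n}$. The group ${\rm Aut}(K_n/k)$ acts semi-linearly on $V_n$. It
contains the group $\Aff_n\Q=\Q^n\rtimes\GL_n\Q$ of affine substitutions of
$x_1,\dots,x_n$. Let $T_nV\subseteq V_n$ be the $k$-subspace fixed by the
translations $\Q^n$. It is stable under $\GL_n\Q$, and
$T_nV\subseteq T_{n+1}V$.

We use two standard facts.
\begin{itemize}
\item[(a)] If a group $H$ acts semi-linearly on a vector space $E$ over a
field $K$, then $K\otimes_{K^H}E^H\to E$ is injective.
\item[(b)] (Hilbert's Theorem 90.) If $N/L$ is a finite Galois extension
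inside $F$, then $V_N=N\otimes_LV_L$.
\end{itemize}
Every finitely generated extension of $k$ in $F$ lies in a finite Galois
extension of some $K_n$. So the $V_n$ span $V$ over $F$, and $V$ is
admissible if and only if $\dim_{K_n}V_n<\infty$ for all $n$. In particular,
$\A$ is closed under subobjects and extensions.

Put $\delta y=1\otimes y-y\otimes1$. One has $F\otimes_{\Q}F=F\oplus\m$ in
$\C$, the map $\delta$ identifies $F\otimes_{\Q}(F/\Q)$ with $\m$, and
$\m^j/\m^{j+1}=\Sym^j_F\Omega^1_{F/\Q}$. For a tuple $s=(s_1,\dots,s_q)$ of
positive integers with sum $|s|$, put
$$P_q=\bigotimes\nolimits^q_F\m,\qquad
\m^{(s)}=\m^{s_1}\otimes_F\dots\otimes_F\m^{s_q}\subseteq P_q,\qquad
P_q^{>N}=\sum_{|s|>N}\m^{(s)}.$$
In particular, $P_0=F$.

In \cite{adm} the ideal $\m$ is taken in $F\otimes_{k_0}F$, where
$k_0=k\cap\overline{\Q}$. This gives the same quotients $\m/\m^j$. Indeed,
for $a\in k_0$ Taylor's formula for the minimal polynomial of $a$ shows that
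$\delta a$ is a multiple of $(\delta a)^2$, so it lies in every $\m^j$.
By Lemma \ref{order} below, the two conventions also give the same morphisms
from $P_q$ to admissible objects.

\subsection{Structure of the paper} In \S\ref{transl} we show that $T_nV$
spans $V_n$. A statement of this kind is Lemma 6.3 of \cite{pgl}, where much
larger semigroups are used. The eigenvalue argument of Lemma \ref{unip} and
the reduction to one variable also occur there. Related results for
commuting pairs of difference operators are due to Sch\"afke and Singer
\cite{ss}. Our main tool is a version for lattices of Willis's scale
function \cite{w1,w2}.

In \S\ref{polyn} we prove polynomiality and deduce (1). The extension from
generic points to all points is the self-correction argument of Rubinfeld
and Sudan \cite{rs}, with generic points in place of random ones. In
\S\ref{objects} we finish the proof of Theorem \ref{main}. Lemmas
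\ref{order} and \ref{schur} there adapt ideas from Lemma 4.8, Corollary 4.9
and Lemma 2.1 of \cite{adm}, and are proved in full. The consequences listed
above are derived in \S\ref{conseq}, which is not used in the proof of
Theorem \ref{main}. We do not revisit the applications to sheaves and to
quotient categories in \cite[\S\S5--6]{adm}.

\section{Translation-invariant bases}\label{transl}
In this section $K$ is a field of characteristic zero and $E$ is a
finite-dimensional semi-linear representation of $\Aff_1\Q$ over $K(x)$,
the action on $K$ being trivial. Let $\tau$ be the translation
$x\mapsto x+1$. Every non-zero rational translation is conjugate to $\tau$
by a dilation.

\begin{lemma}\label{unip} Let $u$ be an automorphism of a $K$-vector space
which is a union of finite-dimensional $u$-stable subspaces. Suppose that
$u$ has finitely many eigenvalues in $\overline K$ and is conjugate to $u^N$
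for every $N\ge1$. Then $u-1$ is locally nilpotent. \end{lemma}
{\it Proof.} Each map $z\mapsto z^N$ permutes the finite set of eigenvalues.
So the eigenvalues are roots of unity. Taking for $N$ a common multiple of
their orders, we see that they all equal $1$. \qed

\medskip

Let $R$ be either $K[x]$ or the local ring of $K(x)$ at infinity. An
{\sl $R$-lattice} is a finitely generated $R$-submodule that spans $E$ over
$K(x)$. Sums and intersections of two lattices are lattices. For lattices
$A\subseteq B$, the $R$-module $B/A$ has finite length, denoted by $[B:A]$.
The group $\Aff_1\Q$ permutes the lattices and preserves these lengths.

\begin{lemma}\label{lattice} There is an $R$-lattice $A$ with
$\tau A\subseteq A$. \end{lemma}
{\it Proof.} For $g\in\Aff_1\Q$ let $\nu(g)$ be the minimum, over all
lattices $A$, of
$$[A+gA:A]=[gA:A\cap gA].$$
It depends only on the conjugacy class of $g$. Choose $A$ attaining the
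minimum for $g^2$, and put $B=gA$, $C=g^2A$. The outer steps of the chain
$$A\cap C\ \subseteq\ (A\cap C)+(B\cap C)\ \subseteq\ (A+B)\cap C\
\subseteq\ C$$
have lengths $[B\cap C:A\cap B\cap C]$ and $[A+B+C:A+B]$. Each is at least
$\nu(g)$, as one sees from the lattices $A\cap B$ and $A+B$ respectively.
Hence $\nu(g^2)\ge2\nu(g)$. Since $\tau^2$ is conjugate to $\tau$, we get
$\nu(\tau)=0$. \qed

\begin{proposition}\label{one-var} $E=K(x)\otimes_KE^{\Q}$, where $E^{\Q}$
is the subspace fixed by all rational translations. \end{proposition}
{\it Proof.} Let $E'$ be the sum of the finite-dimensional $\tau$-stable
$K$-subspaces of $E$. Take lattices $A_0$ and $A_{\infty}$ as in Lemma
\ref{lattice} for the two choices of $R$. Each space
$A_0\cap x^mA_{\infty}$ is $\tau$-stable, because $(x+1)/x$ is a unit at
infinity. It is finite-dimensional over $K$, because in a basis of $A_0$ the
coordinates of its elements are polynomials of bounded degree. The union of
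these spaces is $A_0$. Thus $E'$ spans $E$ over $K(x)$.

Eigenvectors of $\tau$ in $\overline K\otimes_KE$ with distinct eigenvalues
$\lambda_i$ are linearly independent over $\overline K(x)$. Indeed, a
shortest relation $v_0=\sum f_iv_i$ would give
$f_i(x+1)/f_i(x)=\lambda_0/\lambda_i$, whereas the left side equals $1$ at
infinity. So $\tau$ has finitely many eigenvalues. Further, $E'$ does not
change if $\tau$ is replaced by $\tau^N$, so the dilation conjugating $\tau$
to $\tau^N$ preserves $E'$. By Lemma \ref{unip}, $\Delta=\tau-1$ is locally
nilpotent on $E'$.

For $v\in E'$ put $v^{\flat}=\sum_{i\ge0}\binom{-x}{i}\Delta^iv$. Pascal's
rule gives
$$\tau v^{\flat}=\sum_{i\ge0}\binom{-x-1}{i}(\Delta^i+\Delta^{i+1})v
=v^{\flat}.$$
By induction on the least $m$ with $\Delta^mv=0$, the vector $v$ lies in the
$K(x)$-span of $E^{\tau}$. Together with (a), this shows that
$E=K(x)\otimes_KE^{\tau}$.

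Finally, the translation by $1/N$ is conjugate to $\tau$. Its fixed space is
therefore a subspace of $E^{\tau}$ of the same finite dimension over $K$.
So $E^{\tau}=E^{\Q}$. \qed

\begin{corollary}\label{basis} Every finite-dimensional semi-linear
representation of $\Aff_n\Q$ over $K_n$ has a basis fixed by $\Q^n$. In
particular, if $V\in\A$ then $V_n=K_n\otimes_kT_nV$ and
$\dim_kT_nV<\infty$. \end{corollary}
{\it Proof.} We use only the subgroup $(\Aff_1\Q)^n$. Apply Proposition
\ref{one-var} with $K=K_{n-1}$ and $x=x_n$. The vectors fixed by the
translations of $x_n$ form a finite-dimensional semi-linear representation
of $(\Aff_1\Q)^{n-1}$ over $K_{n-1}$, and we conclude by induction. \qed

\section{Polynomiality and exactness}\label{polyn}
In this section we extend the orbit of a vector of $T_nV$ to a polynomial
map $F^n\to V$.

A map $f$ between $\Q$-vector spaces is {\sl polynomial} if it is a finite
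sum $f(z)=\sum_q\beta_q(z,\dots,z)$, where $\beta_q$ is symmetric and
$\Q$-multilinear in $q$ arguments. The $\beta_q$ are determined by $f$. For
a given $d\ge1$ put $c_j=(-1)^{j-1}\binom dj$ for $1\le j\le d$, so that
$\sum_jc_j=1$. The next lemma is classical; it goes back to Fr\'echet
\cite{fr}.

\begin{lemma}\label{frechet} If $f(z)=\sum_{j=1}^dc_jf(z+jh)$ for all $z$
and $h$, then $f$ is polynomial. \end{lemma}
{\it Proof.} The $d$-th differences of $f$ vanish. So on each progression
$z+\frac1N{\mathbb Z}h$ the map $f$ is given by a polynomial of degree $<d$.
This polynomial is determined by its values on $z+{\mathbb Z}h$, so it
gives $f$ on the whole line $z+\Q h$. Lagrange interpolation, in one
coordinate after another, shows that $f$ is polynomial on each
finite-dimensional subspace. Its total degree there is $<d$, as one sees on
the lines through $0$. Now polarize the homogeneous components. \qed

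\medskip

Call $y\in F^n$ {\sl generic over $L$} if its coordinates are algebraically
independent over $L$, and {\sl generic} if this holds for $L=k$. The generic
points form the $G$-orbit of $x=(x_1,\dots,x_n)$. If $y$ is generic over
$k(z)$, then $z+jy$ is generic for all $j\in\Q^{\times}$. Hence
\begin{equation}\label{dense}
\mbox{a polynomial map on $F^n$ that vanishes at all generic points is zero.}
\end{equation}
For $v\in V_n$ and generic $y$, put $v(y)=\sigma v$, where $\sigma\in G$ is
any element with $\sigma x=y$. This does not depend on $\sigma$, and
$v(gy)=g(v(y))$ for all $g\in G$.

\begin{proposition}\label{poly} Let $V\in\A$ and $v\in T_nV$. Then
$y\mapsto v(y)$ extends to a $G$-equivariant polynomial map
$\tilde v:F^n\to V$. For some $d\ge1$ it is given by
\begin{equation}\label{def}
\tilde v(z)=\sum_{j=1}^dc_jv(z+jy),\qquad\mbox{for any $y$ generic over
$k(z)$.}
\end{equation}
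\end{proposition}
{\it Proof.} Let $u\in\GL_{2n}\Q$ send $x_i$ to $x_i+x_{n+i}$ and fix
$x_{n+i}$, for $1\le i\le n$. Rescaling the last $n$ variables conjugates
$u$ to $u^N$. By Lemma \ref{unip}, $u$ is unipotent on the
finite-dimensional space $T_{2n}V$. So $(u-1)^dv=0$ for some $d\ge1$.
Applying elements of $G$ to this equality gives
\begin{equation}\label{rel}
v(z)=\sum_{j=1}^dc_jv(z+jy)\qquad\mbox{for all generic $(z,y)\in F^{2n}$.}
\end{equation}

Now let $z$ be arbitrary. If $(y,y')$ is generic over $k(z)$, then
(\ref{rel}) gives
$$\sum_ic_iv(z+iy)=\sum_{i,j}c_ic_jv(z+iy+jy')=\sum_jc_jv(z+jy').$$
Any two choices of $y$ can be compared in this way with a third one. So the
right side of (\ref{def}) does not depend on $y$. It therefore defines an
equivariant map $\tilde v$, which extends $y\mapsto v(y)$ by (\ref{rel}).

Given $z,h\in F^n$, take $(y,y')$ generic over $k(z,h)$. Compute
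$\tilde v(z+ih)$ using $y+iy'$, and then apply (\ref{rel}) to the generic
points $(z+jy,h+jy')$:
$$\sum_ic_i\tilde v(z+ih)=\sum_{i,j}c_ic_j\,v\bigl((z+jy)+i(h+jy')\bigr)
=\sum_jc_jv(z+jy)=\tilde v(z).$$
By Lemma \ref{frechet}, $\tilde v$ is polynomial. \qed

\begin{theorem}\label{exact} Let $\pi:V\to V'$ be a surjection in $\C$ with
$V\in\A$. Then $V_L\to V'_L$ is surjective for every field
$k\subseteq L\subseteq F$. \end{theorem}
{\it Proof.} Let $v'\in V'_L$. Choose a lift $v\in V_M$, with $M$ finitely
generated over $k$, and a transcendence basis $t=(t_1,\dots,t_n)$ of $LM$
over $L$. Let $L(t,\theta)$ be the normal closure of $LM$ over $L(t)$. Take
$L'\subseteq L$, finitely generated over $k$, so large that $L'(t)$ contains
the coefficients of the minimal polynomial of $\theta$, and $L'(t,\theta)$
contains $M$ and the conjugates of $\theta$. Then $G_{F/L(t)}$ surjects onto
${\rm Gal}(L'(t,\theta)/L'(t))$. Averaging over this finite group, we may
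assume that $v\in V_{L'(t)}$.

The representation $V$ is also admissible for $G_{F/L'}$, and
$V_{L'}\subseteq V_L$. So we may replace $k$ by $L'$ and $x_1,\dots,x_n$ by
$t_1,\dots,t_n$, and it suffices to lift $v'$ to $V^G$. Now $v\in V_n$.
Moreover, $v'$ is fixed by $\Aff_n\Q$, since the affine substitutions of $t$
extend to elements of $G_{F/L}$.

By Corollary \ref{basis} and (a), a $k$-basis of $\pi(T_nV)$ is a
$K_n$-basis of $\pi(V_n)$. The coordinates of $v'$ in this basis are
translation-invariant, so they lie in $k$. We may therefore assume that
$v\in T_nV$. Then $\tilde v(0)\in V^G$ by equivariance, and (\ref{def})
gives
$$\pi\tilde v(0)=\sum_jc_jv'(jx)=\sum_jc_jv'=v'.\eqno\qed$$

\medskip

{\it Proof of Theorem \ref{main}(1).} By Theorem \ref{exact}, $\A$ is closed
under quotients and $H^0(G_{F/L},-)$ is exact on $\A$. Subobjects and
extensions were treated in \S\ref{notation}. If $U$ is an extension of $F$ by
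$V\in\A$, then $U$ is admissible. So $1\in F$ lifts to $U^G$, and the
extension splits. \qed

\section{The objects of $\A$}\label{objects}
In this section we polarize the maps $\tilde v$ and prove the rest of
Theorem \ref{main}.

\begin{lemma}\label{order} The object $\m^{(s)}$ is generated by
$e_s=(\delta x_1)^{s_1}\otimes\dots\otimes(\delta x_q)^{s_q}$. Every
morphism $\varphi:P_q\to V$ with $V\in\A$ vanishes on $P_q^{>N}$ for some
$N$. \end{lemma}
{\it Proof.} The elements $\delta y$ span $\m$ over $F$, and $\delta$ is
additive. By polarization, the elements $(\delta y)^j$ span $\m^j$. So
$\m^{(s)}$ is spanned by the values of the polynomial map
$y\mapsto(\delta y_1)^{s_1}\otimes\dots\otimes(\delta y_q)^{s_q}$ on $F^q$.
Its values at generic points are the conjugates of $e_s$. By (\ref{dense}),
it vanishes modulo the subobject generated by $e_s$.

The vector $\varphi(e_s)$ lies in $T_qV$, and the homothety $x\mapsto2x$
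multiplies it by $2^{|s|}$. Since $T_qV$ is finite-dimensional,
$\varphi(e_s)=0$ when $|s|$ is large. \qed

\medskip

{\it Proof of Theorem \ref{main}(2).} By Corollary \ref{basis}, the spaces
$T_nV$ span $V$ over $F$. For $v\in T_nV$ write
$\tilde v(z)=\sum_q\beta_q(z,\dots,z)$. The $\beta_q$ are $G$-equivariant,
because they are determined by $\tilde v$. Expanding their arguments in
coordinates shows that $v=\tilde v(x)$ is a sum of values of equivariant
$\Q$-multilinear maps $F^q\to V$. Such a map is the same as a morphism to $V$
from
$$F\otimes_{\Q}\bigotimes\nolimits^q_{\Q}F
=\bigotimes\nolimits^q_F(F\otimes_{\Q}F)
=\bigotimes\nolimits^q_F(F\oplus\m),$$
which is a direct sum of objects $P_r$. Hence $V$ is a sum of images of
objects $P_q$. If $V$ is finitely generated, finitely many images suffice.
By Lemma \ref{order}, each is a quotient of some $P_q/P_q^{>N}$, and so of
$\bigotimes^q_F(\m/\m^{N+1})$. \qed

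\medskip

We recall the facts about Schur functors that we need
(cf.\ \cite[Theorem 6.3]{fh}). In characteristic zero, the $q$-th tensor
power is a finite direct sum of functors $S^{\lambda}$ with $|\lambda|=q$,
and each of these occurs. The space $S^{\lambda}(k^n)$ is zero if $\lambda$
has more than $n$ rows. Otherwise it is an irreducible representation of the
algebraic group $\GL_n$, and hence of its Zariski dense subgroup $\GL_n\Q$.

\begin{lemma}\label{schur} One has
$(S^{\lambda}\Omega)_n=S^{\lambda}\Omega^1_{K_n/k}$ and
$T_n(S^{\lambda}\Omega)=S^{\lambda}(k^n)$, where $k^n$ is the span of
$dx_1,\dots,dx_n$. The semi-linear representation $(S^{\lambda}\Omega)_n$ of
$\Aff_n\Q$ is zero or irreducible, and $S^{\lambda}\Omega$ is an irreducible
object of $\A$. \end{lemma}
{\it Proof.} Write a vector of $(\Omega^{\otimes q})_n$ in the basis
$dx_{i_1}\otimes\dots\otimes dx_{i_q}$. The finite set of indices that occur
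is stable under all permutations of the $x_i$ with $i>n$, so it lies in
$\{1,\dots,n\}$. The coefficients are then fixed by $G_{F/K_n}$. Thus
$(\Omega^{\otimes q})_n=K_n\otimes_k(k^n)^{\otimes q}$, and both formulas
follow on passing to direct summands.

By Corollary \ref{basis}, a non-zero subrepresentation of
$(S^{\lambda}\Omega)_n$ meets $S^{\lambda}(k^n)$ non-trivially. So it
contains $S^{\lambda}(k^n)$ and is the whole space. Finally, a non-zero
subobject $U\subseteq S^{\lambda}\Omega$ has $U_n\neq0$ for all large $n$.
Hence it contains every $(S^{\lambda}\Omega)_n$. \qed

\medskip

{\it Proof of Theorem \ref{main}(3) and (4).} The object $P_q/P_q^{>N}$ has
a finite filtration with quotients
$\bigotimes_i\Sym^{s_i}_F\Omega^1_{F/\Q}$, where $|s|\le N$. Also,
$\Omega^1_{F/\Q}$ is an extension of $\Omega$ by
$F\otimes_k\Omega^1_{k/\Q}$, which is a direct sum of copies of $F$. So, by
the proof of (2) and Lemma \ref{schur}, a finitely generated $V\in\A$ has a
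finite filtration whose quotients are direct sums of objects
$S^{\lambda}\Omega$ with $|\lambda|\le N$, for some $N$. Each of these has
$(S^{\lambda}\Omega)_N\neq0$. By (1), their total number is at most
$\dim_{K_N}V_N$. This proves (3).

For (4), replace $V$ by the subobject generated by $V_n$, which has finite
length. By (1) and Lemma \ref{schur}, a composition series of $V$ induces a
${\rm PGL}_{n+1}k$-stable filtration of $V_n$ whose non-zero quotients are
irreducible representations $S^{\lambda}\Omega^1_{K_n/k}$. The
Jordan--H\"older theorem gives the first assertion. If $V^G=0$, then by (1)
the object $F$ is not a composition factor of $V$, so $|\lambda|\ge1$. \qed

\section{Weights and extensions}\label{conseq}
In this section we deduce the remaining structural results of \cite{adm}.
For $V\in\A$ put $h_q(V)=\Hom_{\C}(P_q,V)$.

\begin{proposition}\label{hq} Evaluation at
$\delta x_1\otimes\dots\otimes\delta x_q$ identifies $h_q(V)$ with the
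subspace of $T_qV$ on which the torus $(\Q^{\times})^q$ acts by the
character $a_1\cdots a_q$. In particular, $\dim_kh_q(V)<\infty$. The functor
$h_q$ is exact on $\A$. \end{proposition}
{\it Proof.} Evaluation is injective by Lemma \ref{order}. Let $v$ lie in
the stated subspace. For $a\in(\Q^{\times})^q$ and $b\in\Q^q$, the identities
$$\tilde v(a_1z_1,\dots,a_qz_q)=a_1\cdots a_q\tilde v(z),\qquad
\tilde v(z+b)=\tilde v(z)$$
hold for generic $z$, and so for all $z$ by (\ref{dense}). Thus $\tilde v$
is a multilinear map on $(F/\Q)^q$. It defines a morphism $P_q\to V$ with
value $v$.

The functor $T_q$ is exact by Corollary \ref{basis} and Theorem \ref{exact}.
For any $v\in T_qV$, splitting $\tilde v$ into its multi-homogeneous
components writes $v$ as a sum of eigenvectors of the torus. So passing to
an eigenspace is exact too. \qed

\medskip

Call $r$ a {\sl weight} of $V$ if $h_r(V)\neq0$. By the proof of Theorem
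\ref{main}(2), every non-zero object of $\A$ has a weight. By Lemma
\ref{schur}, the only weight of $S^{\lambda}\Omega$ is $|\lambda|$.

{\sl From now on $k$ is algebraic over $\Q$}, so that
$\Omega^1_{F/\Q}=\Omega$. Then $P_q/P_q^{>N}$ is admissible of finite
length, with weights in $[q,N]$, and $P_q/P_q^{>q}=\Omega^{\otimes q}$. Its
quotients include $\bigotimes^q_F(\m/\m^s)$ when $N\ge qs$. Note also that
multiplication makes $\m^{(s)}$ a quotient of $P_{|s|}$. So every morphism
from $\m^{(s)}$ to an object of $\A$ not having weight $|s|$ is zero.

Let $W^qV$ be the sum of the images of all morphisms $P_r\to V$ with
$r\ge q$. This filtration is functorial, and it is multiplicative because
$P_r\otimes_FP_{r'}=P_{r+r'}$.

\begin{corollary}\label{weights} The functors $W^q$ are exact on $\A$, and
$W^qV/W^{q+1}V$ is a finite direct sum of direct summands of
$\Omega^{\otimes q}$. One has $V=(F\otimes_kV^G)\oplus W^1V$. Hence $\A$ is
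the direct sum of the category of finite-dimensional $k$-vector spaces and
$\A^{\circ}$. Every object of $\A^{\circ}$ is a quotient of a direct sum of
objects $\bigotimes^q_F(\m/\m^s)$ with $q,s\ge1$. \end{corollary}
{\it Proof.} By Lemma \ref{order}, the image of a morphism from $P_r$ has
weights $\ge r$. So $h_r(W^qV)$ is $h_r(V)$ for $r\ge q$ and $0$ for $r<q$.
This gives exactness. The quotient $W^qV/W^{q+1}V$ is the sum of the images
of finitely many morphisms from $P_q$. They vanish on $P_q^{>q}$, so they
factor through the semi-simple object $\Omega^{\otimes q}$. Finally,
$F\otimes_kV^G$ and $W^1V$ span $V$ and have no weight in common. Thus their
sum is direct, and $\A^{\circ}$ consists of the objects with $V=W^1V$. There
are no non-zero morphisms between objects with no common weight. \qed

\begin{corollary}\label{noproj} The only projective object of $\A^{\circ}$
is $0$. \end{corollary}
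{\it Proof.} Let $P\neq0$ be projective, with least weight $q\ge1$. By
Corollary \ref{weights}, there are $\varphi:P_q\to P$ and
$\xi:P\to\Omega^{\otimes q}$ with $\xi\varphi\neq0$. By Lemma \ref{order},
$\varphi$ kills $e=e_{(a,1,\dots,1)}$ for some $a\ge2$. Lift $\xi$ to
$\xi':P\to U=\bigotimes^q_F(\m/\m^{a+1})$. The kernel of
$U\to\Omega^{\otimes q}$ has weights $>q$, so
$h_q(U)=h_q(\Omega^{\otimes q})$. By Proposition \ref{hq}, this space has a
basis given by the permutations of the $q$ factors. So $\xi'\varphi$ is a
non-trivial linear combination of permutations. But the permutations of $e$
are linearly independent in $U$, which contradicts $\varphi(e)=0$. \qed

\begin{corollary}\label{ext} {\rm (i)} Let $V\in\A$ be irreducible and
$q\ge2$. Then $\Ext^1_{\A}(\m/\m^q,V)$ is $k$ if $V\cong\Sym^q_F\Omega$, and
is $0$ otherwise.

{\rm (ii)} If $X,Y\in\A$ and $X$ is finitely generated, then
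$\dim_k\Ext^j_{\A}(X,Y)<\infty$ for all $j\ge0$. \end{corollary}
{\it Proof.} (i) Since $h_1$ is exact, every extension of $\m/\m^q$ by $V$
splits after pull-back to $\m$. So the $\Ext$-group is the cokernel of
$\Hom_{\C}(\m,V)\to\Hom_{\C}(\m^q,V)$. The target is zero unless $V$ has
weight $q$. In that case the source is zero and the target is
$\Hom_{\A}(\Sym^q_F\Omega,V)$. The endomorphisms of $\Sym^q_F\Omega$ are
scalars, since $\dim_kh_q(\Sym^q_F\Omega)=1$.

(ii) Let $\A_N\subset\A$ consist of the objects with weights $\le N$. They
have finite length. The object $Q_n=P_n/P_n^{>N}$ represents $h_n$ on
$\A_N$. So every object of $\A_N$ has a projective resolution by finite sums
of the $Q_n$, and the $\Ext$-groups in $\A_N$ are finite-dimensional. For
$X,Y\in\A_N$, the map $\Ext^j_{\A_N}(X,Y)\to\Ext^j_{\A}(X,Y)$ is surjective,
as one sees by applying the exact functor $V\mapsto V/W^{N+1}V$ to a Yoneda
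extension. By the long exact sequence for $W^{q+j+1}Y\subseteq Y$, it
remains to prove that
$$\Ext^j_{\A}(X,Y)=0\quad\mbox{if $X\in\A_q$ and all weights of $Y$ exceed
$q+j$.}$$
Every class here is induced from an extension of objects of finite length:
choose, from right to left, finitely generated subobjects mapping onto the
successive kernels. So we may work in $\A_N$ with $N$ large. By d\'evissage
and the projectivity of $F$, we may take $X=\Omega^{\otimes q}$ with $q\ge1$,
and $Y$ irreducible of weight $w$, where $q+j<w\le N$. We use induction on
$j$, for all $q$ at once.

Let $B$ be the bar complex $\dots\to P_3\to P_2\to P_1$ of the non-unital
$F$-algebra $\m$, with $P_n$ in degree $n$. Its differential is the
alternating sum of the multiplications of adjacent factors. The terms of
$B^{\otimes q}$ in degree $n$ are finite sums of copies of $P_n$. Replacing
each by $Q_n$ gives a complex $C$ of projectives in $\A_N$. It vanishes in
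degrees $<q$, and $H_q(C)=\Omega^{\otimes q}$.

For the filtration by the $P_n^{>m}$, the associated graded complex of $B$
is the reduced bar complex of $\Sym^{\bullet}_F\Omega$ in positive degrees.
By the Koszul resolution, its $n$-th homology is
${\rm Tor}_n^{\Sym^{\bullet}\Omega}(F,F)=\bigwedge^n_F\Omega$, of weight
$n$. By the K\"unneth formula, $H_n(C)$ has no weight other than $n$.
Consider the spectral sequence
$$E_2^{i,n}=\Ext^i_{\A_N}(H_n(C),Y)\ \Longrightarrow\
H^{i+n}(\Hom(C,Y)).$$
Its abutment vanishes in degree $q+j$, since $h_{q+j}(Y)=0$. The term
$E_2^{j,q}$ lies in the bottom row, so no non-zero differential leaves it.
The differentials entering it come from subquotients of $E_2^{j-r,q+r-1}$
with $r\ge2$, and these vanish by induction. Hence $E_2^{j,q}=0$. \qed

\end{document}
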